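# Selecting $k$ Relays in Gaussian Half-Duplex Diamond Networks

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper studies Gaussian half-duplex diamond networks with $n$ relays, and asks how much of the approximate capacity can be retained by operating only $k$ of them. Jain, Mohajer and Cardone answered this question for $k=1$. For $k\ge2$, the best known guarantee independent of $n$ was $1/2$. It is shown here that some $k$ relays always retain a fraction $(k-1)/(k+1)$, and that no guarantee independent of $n$ can exceed $k/(k+2)$. These bounds determine, to within one relay, the number of relays needed to guarantee any prescribed fraction. For $k=3$ and $k=4$, the best guarantees independent of $n$ are found exactly: they are $7/12$ and $2/3$.

## I. Introduction

A half-duplex relay cannot listen and transmit at the same time. A network with $n$ such relays has $2^n$ listen/transmit states, and operating all of its relays is costly in scheduling, synchronization and power. The *wireless network simplification* problem, introduced in [2], asks what fraction of the capacity survives when only a few relays are used.

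We consider this problem for diamond networks, in which a source reaches a destination through one layer of non-communicating relays. Jain, Mohajer and Cardone [1] proved that the best single relay retains a fraction
$$\frac{1}{2+2\cos(2\pi/(n+2))}$$
of the approximate capacity, and that this is tight. Larger fractions therefore require more relays, and it is natural to ask how many.

Our main result is that $k$ relays always retain a fraction $1-2/(k+1)$, whatever the value of $n$. We also construct networks showing that the guarantee cannot be raised above $1-2/(k+2)$. For instance, $19$ relays retain $90\%$ of the approximate capacity of every network, whereas $17$ relays may not.

### A. Related Work

In full-duplex, Nazaroglu, Özgür and Fragouli [2] proved the tight guarantee $k/(k+1)$. Letting the selected relays listen together for half of the time turns this into the half-duplex guarantee $k/(2(k+1))$. Brahma and Fragouli [3] showed that two half-duplex relays, operated in complementary states, retain $1/2$.

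The works [4], [5] showed that $1/4$ and $1/2$ are the limiting guarantees for $k=1$ and $k=2$ as $n\to\infty$. In [5], the guarantee $k/n$ was proved for every $k$, and shown to be tight for $k=n-1$. To our knowledge, the best previous guarantee for general $k\ge2$ is thus $\max\{1/2,k/n\}$. We improve it for every $k\ge3$ and $n\ge k+3$.

Our proofs use several existing ideas. Threshold selection of relays and networks with constant $\ell_i+r_i$ appear in [2]. Schedules with two complementary states appear in [1], [3]. Polymatroid intersection [8] was used to obtain flows in relay networks in [9]. The new step is to keep the relays that carry a large flow on their original schedule, and to sparsify and reschedule the others in a residual network.

### B. Paper Organization

Section II describes the model, and Section III states the results. Section IV proves the general guarantee. Section V constructs networks in which every $k$ relays perform poorly. The sharp guarantees for small $k$ are proved in the Appendix.

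## II. Network Model

*Notation.* We write $[1:n]=\{1,\dots,n\}$, $x(\mathcal A)=\sum_{i\in\mathcal A}x_i$ and $z^+=\max\{z,0\}$. A maximum of link capacities over the empty set is $0$.

The network $\mathcal N$ is described by
$$Y_i=(1-S_i)(h_{si}X_0+Z_i),\quad i\in[1:n],\qquad Y_{n+1}=\sum_{i=1}^nS_ih_{id}X_i+Z_{n+1}.$$
Here $S_i=1$ if relay $i$ transmits and $S_i=0$ if it listens. The inputs have unit power, the gains are fixed, and the noises are independent $\mathcal{CN}(0,1)$. The link capacities are
$$\ell_i=\log(1+|h_{si}|^2),\qquad r_i=\log(1+|h_{id}|^2).$$

A *schedule* is a probability distribution for the set $\mathcal S$ of transmitting relays. Given a schedule, put
$$L(\mathcal A)=\mathbb E\Big[\max_{i\in\mathcal A\setminus\mathcal S}\ell_i\Big],\qquad R(\mathcal A)=\mathbb E\Big[\max_{i\in\mathcal A\cap\mathcal S}r_i\Big].$$

**Definition 1.** The *approximate capacity* of a set $\mathcal K$ of relays is
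$$\mathsf C(\mathcal K)=\max_{\text{schedules}}\ \min_{\Omega\subseteq\mathcal K}\ \big[L(\mathcal K\setminus\Omega)+R(\Omega)\big].$$

This is the quantity studied in [1]. It differs from the Shannon capacity of the subnetwork by at most a constant depending only on $|\mathcal K|$ [6], [7]. It is homogeneous in the link capacities. It is also unchanged when every $\ell_i$ is exchanged with $r_i$, an operation that we call *reflection*.

## III. Problem Statement and Main Result

Let $\mathsf C_k(\mathcal N)=\max_{|\mathcal K|\le k}\mathsf C(\mathcal K)$, and define the guarantee
$$f(n,k)=\inf_{\mathcal N}\frac{\mathsf C_k(\mathcal N)}{\mathsf C_n(\mathcal N)},$$
where the infimum is over $n$-relay networks with $\mathsf C_n(\mathcal N)>0$. Adding relays with zero capacities shows that $f(n,k)$ is non-increasing in $n$. We denote its limit by $f(\infty,k)$. Finally, let
$$g_k=1-\frac1{2\lfloor k/2\rfloor+2}-\frac1{2\lceil k/2\rceil+2}.$$
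Then $g_k\le k/(k+2)$, with equality for even $k$.

**Theorem 1.** *For all $1\le k\le n$,*
$$\frac{k-1}{k+1}\ \le\ f(n,k)\ \le\ \frac{g_k}{g_n}. \tag{1}$$
*In particular,*
$$1-\frac2{k+1}\ \le\ f(\infty,k)\ \le\ g_k\ \le\ 1-\frac2{k+2}.$$

**Theorem 2.** *For $k\le4$ we have $f(\infty,k)=g_k$. In particular, in every network some three relays retain $7/12$ of the approximate capacity, and some four relays retain $2/3$. Neither constant can be increased.*

The cases $k=1,2$ of Theorem 2 are known [1], [3]–[5]. The table compares the guarantees that are independent of $n$.

| $k$ | 3 | 4 | 5 | 10 | 20 |
|---|---|---|---|---|---|
| Previous guarantee | $1/2$ | $1/2$ | $1/2$ | $1/2$ | $1/2$ |
| New guarantee | $7/12$ | $2/3$ | $2/3$ | $9/11$ | $19/21$ |
| Upper bound $g_k$ | $7/12$ | $2/3$ | $17/24$ | $5/6$ | $10/11$ |

**Remark 1.** For $0<\rho<1$, the least number of relays that guarantees a fraction $\rho$ in every network is either $\lceil2/(1-\rho)\rceil-2$ or $\lceil2/(1-\rho)\rceil-1$. In full-duplex it is $\lceil1/(1-\rho)\rceil-1$ by [2]. Thus half-duplex operation asymptotically doubles the number of relays needed.

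**Remark 2.** The equality $f(k+1,k)=k/(k+1)$ of [5], together with (1), gives
$$\frac1{k+1}\le1-f(n,k)\le\frac2{k+1}\qquad\text{for all }n>k.$$
The worst-case loss is therefore known within a factor of two over the whole range.

**Remark 3.** We conjecture that $f(\infty,k)=g_k$ for every $k$, but we do not prove this for $k\ge5$. The remaining gap is less than $2/((k+1)(k+2))$ for odd $k$, and equal to it for even $k$. We also do not determine the exact dependence on $n$, which [1] does for $k=1$.

## IV. Proof of the Lower Bound in Theorem 1

Section IV-A reduces the problem to networks in which every relay carries a small flow. Section IV-B selects relays in such networks.

### A. Properties of the Approximate Capacity

We use the polymatroid intersection theorem of Edmonds [8], in the following form. If $L$ and $R$ are non-decreasing submodular functions on the subsets of $[1:n]$, both vanishing on $\varnothing$, then
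$$\max\big\{x([1:n]):\ x\ge0,\ x(\mathcal A)\le\min\{L(\mathcal A),R(\mathcal A)\}\ \forall\mathcal A\big\}=\min_{\Omega}\big[L(\Omega^c)+R(\Omega)\big].$$

Fix an optimal schedule for $\mathcal N$. Its functions $L$ and $R$ satisfy these hypotheses, since they are averages of maxima. Hence there is a *flow* $x\ge0$ such that
$$x([1:n])=\mathsf C_n(\mathcal N),\qquad x(\mathcal A)\le\min\{L(\mathcal A),R(\mathcal A)\}\quad\forall\mathcal A. \tag{2}$$

We also need the corresponding notion without a schedule.

**Definition 2.** A *load of value $F$* on a network is a vector $x\ge0$ with sum $F$ such that
$$x(\mathcal A)\le\min\Big\{\max_{i\in\mathcal A}\ell_i,\ \max_{i\in\mathcal A}r_i\Big\}\quad\forall\mathcal A.$$

**Lemma 1.** *Let $x$ satisfy (2), and let $\mathcal H\subseteq[1:n]$. There are link capacities $(\tilde\ell_i,\tilde r_i)$, $i\in\mathcal H^c$, defining a residual network with the following properties.*

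1. *The restriction of $x$ to $\mathcal H^c$ is a load on the residual network, of value $\mathsf C_n(\mathcal N)-x(\mathcal H)$.*
2. *If $\tilde{\mathsf C}$ denotes approximate capacity in the residual network, then every $\mathcal K\subseteq\mathcal H^c$ satisfies*
$$\mathsf C(\mathcal H\cup\mathcal K)\ge x(\mathcal H)+\tilde{\mathsf C}(\mathcal K).$$

*Proof.* With expectations taken under the fixed optimal schedule, define for $y\ge0$
$$\phi(y)=\min_{\mathcal B\subseteq\mathcal H}\Big(\mathbb E\Big[\max\Big\{y,\max_{i\in\mathcal B\setminus\mathcal S}\ell_i\Big\}\Big]-x(\mathcal B)\Big),$$
$$\psi(y)=\min_{\mathcal B\subseteq\mathcal H}\Big(\mathbb E\Big[\max\Big\{y,\max_{i\in\mathcal B\cap\mathcal S}r_i\Big\}\Big]-x(\mathcal B)\Big).$$
Both functions are non-decreasing, and $\phi(0)=\psi(0)=0$ by (2). Put $\tilde\ell_i=\phi(\ell_i)$ and $\tilde r_i=\psi(r_i)$.

Let $\mathcal A\subseteq\mathcal H^c$ and $y=\max_{i\in\mathcal A}\ell_i$. For every $\mathcal B\subseteq\mathcal H$,
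$$x(\mathcal A)+x(\mathcal B)\le L(\mathcal A\cup\mathcal B)\le\mathbb E\Big[\max\Big\{y,\max_{i\in\mathcal B\setminus\mathcal S}\ell_i\Big\}\Big].$$
Thus $x(\mathcal A)\le\phi(y)=\max_{i\in\mathcal A}\tilde\ell_i$. The same argument applies to $\tilde r$, which proves the first property.

For the second, let $\mathcal H$ follow its marginal of the original schedule. Independently, let $\mathcal K$ follow a schedule that attains $\tilde{\mathsf C}(\mathcal K)$. Fix a cut $\Omega\subseteq\mathcal H\cup\mathcal K$, and condition on the state of $\mathcal K$. Let $y$ be the largest $\ell_i$ among the listening relays of $\mathcal K\setminus\Omega$.

By independence and the definition of $\phi$, the conditional source term of the cut is at least $x(\mathcal H\setminus\Omega)+\phi(y)$. Moreover, $\phi(y)$ is the largest $\tilde\ell_i$ among those same relays. Likewise, the conditional destination term is at least $x(\mathcal H\cap\Omega)$ plus the largest $\tilde r_i$ among the transmitting relays of $\mathcal K\cap\Omega$.

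Adding and averaging, the cut has value at least $x(\mathcal H)$ plus the value of the cut $\Omega\cap\mathcal K$ in the residual network. $\square$

**Relays as Intervals.** Given a number $F$, associate with relay $i$ the endpoints
$$a_i=F-r_i,\qquad b_i=\ell_i.$$
We allow $a_i>b_i$. Reflection maps $(a_i,b_i)$ to $(F-b_i,F-a_i)$. The value of a cut $\Omega\subseteq\mathcal K$ equals $F$ minus its *loss*,
$$\mathbb E\big[\min(\{F\}\cup\{a_i:i\in\Omega\cap\mathcal S\})\big]-\mathbb E\big[\max(\{0\}\cup\{b_i:i\in\mathcal K\setminus(\Omega\cup\mathcal S)\})\big]. \tag{3}$$

A sequence of relays $(i_1,\dots,i_m)$ is a *$\delta$-chain* if, with $b_{i_0}=0$,
$$a_{i_t}\le b_{i_{t-1}}+\delta\quad(t\in[1:m]),\qquad F\le b_{i_m}+\delta.$$
Repetitions are allowed. The empty sequence is a $\delta$-chain when $F\le\delta$.

**Lemma 2.** *If $\mathcal A$ is a $\delta$-chain, $\mathcal B$ is a $\delta'$-chain, and they have no relay in common, then*
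$$\mathsf C(\mathcal A\cup\mathcal B)\ge F-\frac{\delta+\delta'}2.$$

*Proof.* For half of the time, let $\mathcal A$ listen and $\mathcal B$ transmit. For the other half, reverse their roles. The loss (3) is then the average of
$$\min(\{F\}\cup\{a_i:i\in\mathcal A\cap\Omega\})-\max(\{0\}\cup\{b_i:i\in\mathcal A\setminus\Omega\})$$
and the same expression for $\mathcal B$. If $i_t$ is the first member of $\mathcal A$ in $\Omega$, the displayed expression is at most $a_{i_t}-b_{i_{t-1}}\le\delta$. If there is no such member, it is at most $F-b_{i_m}\le\delta$. Similarly, the expression for $\mathcal B$ is at most $\delta'$. $\square$

We say that relay $i$ *meets the window* $(\alpha,\beta)$ if $a_i<\beta$ and $b_i>\alpha$.

**Lemma 3.** *Let $x$ be a load of value $F$. If $0\le\alpha<\beta\le F$, the relays meeting $(\alpha,\beta)$ have total load at least $\beta-\alpha$. Consequently:*

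- **(P1)** *For $0<\beta\le F$, some relay $j$ has $a_j<\beta\le b_j$. For $0\le\alpha<F$, some relay $j$ has $a_j\le\alpha<b_j$.*
- **(P2)** *If $x_i<\beta\le F$, some relay $j\ne i$ has $a_j<\beta$ and $b_j\ge\beta-x_i$.*

*Proof.* The relays with $b_i\le\alpha$ have total load at most $\alpha$. Those with $a_i\ge\beta$ have $r_i\le F-\beta$, and hence total load at most $F-\beta$. This proves the first statement.

For (P1), apply it to $(\beta-\varepsilon,\beta)$ and $(\alpha,\alpha+\varepsilon)$. For (P2), apply it to $(\beta-x_i-\varepsilon,\beta)$. Since there are finitely many relays, we may let $\varepsilon\to0$. $\square$

### B. Proof of the Fraction Guarantee in (1)

**Lemma 4.** *Let $\delta>0$, and let $m\ge0$ be an integer. Suppose that a network has a load of value $F\le(m+1)\delta/2$, with $x_i\le\delta/2$ for every $i$. Then some set $\mathcal K$ of at most $m$ relays has $\mathsf C(\mathcal K)\ge F-\delta$.*

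*Proof.* Scale so that $\delta=1$. We grow two disjoint sequences, initially empty, until both are $1$-chains.

The *frontier* of a sequence is the endpoint $b_i$ of its last relay, or $0$ if it is empty. Let $s\le t$ be the two frontiers. We maintain the following invariant: every selected relay, except possibly the last relay of the sequence with frontier $t$, has $b_i\le s$.

If $s\ge F-1$, we stop. Otherwise, consider the unselected relays with $a_i\le s+1$. Let $\alpha$ be the maximum of $s$ and their endpoints $b_i$. We claim that
$$\alpha\ge s+1,\qquad\text{or}\qquad\alpha\ge s+\tfrac12\ \text{ and }\ t\ge s+1. \tag{4}$$

Suppose that $\alpha<s+1$. No unselected relay meets $(\alpha,s+1)$. By the invariant, only the last relay of the sequence with frontier $t$ can meet it. That relay has load at most $1/2$, so Lemma 3 gives $\alpha\ge s+1/2$. Also, (P1) provides a relay with $a_j<s+1\le b_j$. It meets the window, so $t=b_j\ge s+1$. This proves (4).

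In particular, $\alpha>s$, so some unselected relay has $a_i\le s+1$ and $b_i=\alpha$. Append it to the sequence with frontier $s$. The frontiers become $t$ and $\alpha$, and the invariant is preserved.

Now consider the potential
$$\Phi=\min\{t,\ s+\tfrac12\}.$$
After the step, its value is
$$\Phi'=\min\big\{\max\{t,\alpha\},\ \min\{t,\alpha\}+\tfrac12\big\}.$$
In the first case of (4), $\Phi'\ge\min\{s+1,t+\frac12\}=\Phi+\frac12$. In the second, $\Phi'\ge s+1\ge\Phi+\frac12$.

Initially $\Phi=0$. If the procedure performs $m$ steps, then at that point
$$s\ge\Phi-\tfrac12\ge\frac{m-1}2\ge F-1.$$
It therefore stops after at most $m$ steps, with two disjoint $1$-chains. Lemma 2 completes the proof. $\square$

**Keeping the Heavy Relays.** Let $C=\mathsf C_n(\mathcal N)>0$, let $x$ satisfy (2), and put
$$\delta=\frac{2C}{k+1},\qquad\mathcal H=\{i:x_i>\delta/2\}.$$
Since $x(\mathcal H)\le C=(k+1)\delta/2$, we have $|\mathcal H|\le k$. Let $m=k-|\mathcal H|$. The residual network of Lemma 1 has a load of value
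$$F=C-x(\mathcal H)\le(m+1)\delta/2,$$
and each of its relays has load at most $\delta/2$.

Lemma 4 gives a set $\mathcal K\subseteq\mathcal H^c$ with $|\mathcal K|\le m$ and $\tilde{\mathsf C}(\mathcal K)\ge F-\delta$. Thus $|\mathcal H\cup\mathcal K|\le k$, and Lemma 1 yields
$$\mathsf C(\mathcal H\cup\mathcal K)\ge x(\mathcal H)+F-\delta=\frac{k-1}{k+1}\,C.$$
This is the lower bound in (1).

## V. Unfavorable Networks: Proof of the Upper Bound in Theorem 1

**Lemma 5.** *If $\ell_i+r_i=1$ for every relay, then $\mathsf C(\mathcal K)\le g_k$ whenever $|\mathcal K|\le k$.*

*Proof.* We average over the cuts $\Omega_u=\{i\in\mathcal K:\ell_i>u\}$, with $u$ uniform on $[0,1]$.

Fix a state with $s$ listening relays and $t$ transmitting relays. Let $\alpha(u)$ be the largest $\ell_i\le u$ among the listening relays, or $0$ if there is none. Let $\beta(u)$ be the smallest $\ell_i>u$ among the transmitting relays, or $1$ if there is none. In this state, the cut $\Omega_u$ has value
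$$\alpha(u)+1-\beta(u)=1-(u-\alpha(u))-(\beta(u)-u).$$

The listening relays divide $[0,1]$ into $s+1$ intervals, of lengths $d_0,\dots,d_s$. By the Cauchy–Schwarz inequality,
$$\int_0^1(u-\alpha(u))\,du=\frac12\sum_{j=0}^sd_j^2\ge\frac1{2(s+1)}.$$
Similarly, $\int_0^1(\beta(u)-u)\,du\ge1/(2(t+1))$. Since $s+t\le k$, the average cut value in this state is at most
$$1-\frac1{2(s+1)}-\frac1{2(t+1)}\le g_k.$$
This holds in every state, and hence under every schedule. The minimum cut is at most the average. $\square$

Now let $n_1=\lfloor n/2\rfloor$ and $n_2=\lceil n/2\rceil$. Consider the $n$-relay network made of two groups of relays:
$$\ell=\frac j{n_1+1},\quad j\in[1:n_1],\qquad\text{and}\qquad\ell=\frac j{n_2+1},\quad j\in[1:n_2],$$
with $r=1-\ell$ in each case.

For $F=1$, the first group is a $1/(n_1+1)$-chain and the second is a $1/(n_2+1)$-chain. Lemma 2 gives $\mathsf C_n(\mathcal N)\ge g_n$, while Lemma 5 gives $\mathsf C_k(\mathcal N)\le g_k$. Hence $f(n,k)\le g_k/g_n$. Since $g_n\to1$, this completes the proof of Theorem 1.

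## Appendix: Proof of Theorem 2

The upper bounds follow from Theorem 1, and the case $k=1$ follows from [1]. We first prove three selection lemmas for networks with a load, and then combine them using Lemma 1.

Define the *height* of relay $i$ at a point $y$ by
$$h_i(y)=\min\{y-a_i,\ b_i-y\}.$$
We may add relays with zero capacities and zero load, so we assume that there are at least two relays.

The last assertion of the next lemma is a version, for loads, of the two-relay guarantee of [3]. A comparison of this kind with the full-duplex capacity was conjectured in [4].

**Lemma 6.** *Consider a load of value $F>0$. Let $j,j'$ be two relays with the largest heights at $y$, with $h_j(y)\ge h_{j'}(y)$. If $0<d\le\min\{y,F-y\}$ and $h_{j'}(y)\le-d$, then*
$$h_j(y)\ge d,\qquad x_j\ge2d.$$
*Moreover, some two relays have approximate capacity at least $F/2$.*

*Proof.* Only $j$ can meet $(y-d,y+d)$. Lemma 3 gives $x_j\ge2d$. Applying (P1) at the two ends of this window gives $a_j\le y-d$ and $b_j\ge y+d$.

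At $y=F/2$, all heights are at least $-F/2$. The first assertion therefore implies $h_j(y)+h_{j'}(y)\ge0$. A single relay $i$ is an $(F/2-h_i(y))$-chain, so Lemma 2 gives $\mathsf C(\{j,j'\})\ge F/2$. $\square$

**Lemma 7.** *If a load has value $F>0$ and every $x_i<F/6$, then some set of at most three relays has approximate capacity at least $7F/12$.*

*Proof.* Scale so that $F=12$, and hence $x_i<2$. By Lemma 2, it suffices to find two disjoint chains, with at most three relays in total, whose parameters sum to $10$.

By (P1), some relay $i$ has height $h\ge0$ at the point $6$. After a reflection if necessary, $b_i=6+h$ and $a_i\le6-h$. Thus $(i)$ is a $(6-h)$-chain. Put $\gamma=4+h$. We are done if there is a $\gamma$-chain of at most two relays that avoids $i$. In particular, we may assume that $\gamma<12$.

Among the relays $j\ne i$ with $a_j\le\gamma$, choose one with the largest $b_j$. By (P2), such a relay exists and $b_j>2+h$. Let $\beta=b_j+\gamma$, so that $\beta>b_i$. If $\beta\ge12$, then $(j)$ is a $\gamma$-chain.

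Otherwise, among the relays $u$ with $a_u\le\beta$, choose one with the largest $b_u$. By (P1), $b_u\ge\beta$, and hence $u\ne i$. If $b_u\ge8-h$, then $(j,u)$ is a $\gamma$-chain.

It remains to consider $\beta\le b_u<8-h$. Then $2+h<b_j<4-2h$, so $h<2/3$. We apply (P1) three times.

- Some relay has $a<4-h\le b$. By the choice of $j$, this relay must be $i$. Thus $a_i<4-h$.
- Some relay $v$ has $a_v<8+h\le b_v$. Since $8+h\le10=b_i+(4-h)$, the sequence $(i,v)$ is a $(4-h)$-chain.
- Some relay $m$ has $a_m\le6+h<b_m$. Thus $m\ne i$, and $(m)$ is a $(6+h)$-chain. Also $a_m<\beta$, so $b_m\le b_u<8-h$ and $m\ne v$.

The chains $(i,v)$ and $(m)$ are as required. $\square$

**Lemma 8.** *Suppose that a load has value $3$, that every $x_i<3/5$, and that $x_i+x_j<1$ for all $i\ne j$. Then some set of at most four relays has approximate capacity at least $2$.*

*Proof.* We seek a schedule under which every cut has loss at most $1$. Let $\mathcal P$ and $\mathcal P'$ be pairs of relays with the largest heights at the points $1$ and $2$, respectively. By Lemma 6, in each pair both heights exceed $-3/10$, and their sum is non-negative.

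**Case I: The pairs are disjoint.** Operate each pair in two complementary states of equal duration, independently of the other pair. Fix a cut $\Omega$.

Let $A$ be the smallest $a_i$ among the transmitting relays of $\mathcal P\cap\Omega$, or $+\infty$ if there is none. Let $M$ be the largest $b_i$ among the listening relays of $\mathcal P\setminus\Omega$, or $0$ if there is none. Define $A'$ and $M'$ in the same way for $\mathcal P'$. Put
$$\xi=\mathbb E[M],\quad\eta=\mathbb E[\min\{2,A\}],\quad\xi'=\mathbb E[\max\{1,M'\}],\quad\eta'=\mathbb E[\min\{3,A'\}].$$
As in Lemma 2, each $i\in\mathcal P$ contributes at most $(1-h_i(1))/2$ to $\eta-\xi$. Hence $\eta-\xi\le1$, and similarly $\eta'-\xi'\le1$.

Independence and Jensen's inequality give
$$\mathbb E[\min\{3,A,A'\}]\le\mathbb E[\min\{A,\eta'\}]\le\min\{\eta',\ \eta+(\eta'-2)^+\},$$
$$\mathbb E[\max\{M,M'\}]\ge\mathbb E[\max\{\xi,M'\}]\ge\max\{\xi,\ \xi'-(1-\xi)^+\}.$$
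The loss is the difference of the left-hand sides. It is at most $\eta-\xi$ if $\eta'\le2$, and at most $\eta'-\xi'$ if $\xi\ge1$. Otherwise, it is at most $(\eta-\xi)+(\eta'-\xi')-1$. In each case it is at most $1$.

**Preparation for the Remaining Cases.** Suppose now that $i\in\mathcal P\cap\mathcal P'$. After a reflection if necessary, $a_i-1\ge2-b_i$. Put
$$d=\max\{a_i-1,-3/10\},\qquad w=x_i.$$
Then $a_i\le1+d$ and $b_i\ge2-d$, so $(i)$ is a $(1+d)$-chain. We claim that
$$w+2d<1,\qquad\text{and some relay }j\ne i\text{ has }\ a_j\le1-d,\ \ b_j\ge1+d. \tag{5}$$

- If $d>0$, then $-3/10<h_i(1)\le-d$. Let $j$ be the other member of $\mathcal P$. Lemma 6 gives $h_j(1)\ge d$ and $x_j\ge2d$. Hence $w+2d\le x_i+x_j<1$.
- If $-3/10<d\le0$, apply (P1) with $\beta=a_i=1+d$.
- If $d=-3/10$, apply (P2) with $\beta=13/10$.

In the last two cases, $w+2d<1$ is immediate. This proves (5). Together with $w<3/5$, it also gives $w+d<4/5$.

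**Case II: $b_i<3-d-w$.** We construct a $(1-d)$-chain of at most three relays that avoids $i$. Lemma 2 then applies.

Start with $j$, and note that $b_j+1-d\ge2$. If $b_j+1-d\ge3$, stop. Otherwise, (P2) gives $u\ne i$ with $a_u<b_j+1-d$ and $b_u\ge2-w$. If $b_u+1-d\ge3$, stop.

Otherwise, put $\beta=3-d-w$, so that $\beta\le b_u+1-d<3$. By (P1), some relay $v$ has $a_v<\beta\le b_v$. It differs from $i$ because $b_i<\beta$. Finally, $3-b_v\le d+w<1-d$, so $(j,u,v)$ is the required chain.

**Case III: $b_i\ge3-d-w$.** Here relay $i$ will listen for less than half of the time. Let $\mu=6/5$ if $d\ge0$, and $\mu=7/6$ if $d<0$. Put $p=1/(1+\mu)$ and $q=1-p=\mu p$. Since $b_i\ge12/5-d$ and $d\ge-3/10$, we have $b_i\ge\mu(2-d)$, that is,
$$p\,b_i\ge q(2-d). \tag{6}$$

Define successively
$$e_1=b_j+\frac{1-d}{2p},\qquad e_2=1+\mu(b_u-d),\qquad e_3=1+\mu(b_v-d),$$
where (P2) is used to choose $u,v\ne i$ with
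$$a_u\le e_1,\quad b_u\ge e_1-w,\qquad a_v\le e_2,\quad b_v\ge e_2-w.$$
If $e_1\ge3$, we omit $u$ and $v$. If $e_2\ge3$, we omit $v$. Since $w+d<1$, we have $b_j<b_u<b_v$, so the selected relays are distinct.

If both $u$ and $v$ are present, then $e_3\ge3$, as we now check.

- For $d\ge0$, we have $e_1\ge2.1-0.1d$ and $1.1d+w=0.55(2d+w)+0.45w<0.82$. Hence $b_u-d\ge1.28$ and $e_2\ge2.536$. It follows that $b_v-d\ge1.736$ and $e_3>3$.
- For $d<0$, we have $e_1\ge2$, so $b_u-d\ge1.4$ and $e_2>2.6$. It follows that $b_v-d>2$ and $e_3>3$.

Use the following schedule.

| Duration | Listening | Transmitting |
|---|---|---|
| $p$ | $i$ | $j,u,v$ |
| $1/2-p$ | $u,v$ | $i,j$ |
| $1/2$ | $j,u,v$ | $i$ |

Fix a cut $\Omega$, and split its loss (3) as $\Lambda_1+\Lambda_2$. The part $\Lambda_1$ consists of the minimum terms of the last two states, minus the maximum term of the first state. The part $\Lambda_2$ consists of the minimum term of the first state, minus the maximum terms of the last two.

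Suppose first that $j\in\Omega$. Then
$$\Lambda_2\le p(1-d),\qquad\Lambda_1\le(\tfrac12-p)(1-d)+\tfrac12(1+d).$$
For $i\in\Omega$, the second inequality follows from $a_i\le1+d$. For $i\notin\Omega$, it follows from $3/2-pb_i\le(1+d)/2$, a consequence of (6). The total loss is at most $1$.

Suppose next that $j\notin\Omega$. Then $\Lambda_1\le qa_i$ if $i\in\Omega$, and $\Lambda_1=3q-pb_i$ otherwise. In both cases $\Lambda_1\le q(1+d)$. To bound $\Lambda_2$, we distinguish three possibilities.

- If $u$ is in $\Omega$ or is omitted, then, using $b_j\ge1+d$,
$$\Lambda_2\le pe_1-\frac{b_j}2=\frac{1-d}2-\Big(\frac12-p\Big)b_j\le p-qd.$$
- If $u$ is present and outside $\Omega$, and $v$ is in $\Omega$ or is omitted, then $\Lambda_2\le pe_2-qb_u=p-qd$.
- If both are present and outside $\Omega$, then $\Lambda_2\le3p-qb_v\le pe_3-qb_v=p-qd$.

The total loss is at most $q(1+d)+p-qd=1$. $\square$

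**Completing the Proof.** Let $x$ satisfy (2), and label the relays so that $x_1\ge x_2\ge\cdots$. Note that $x$ is a load on $\mathcal N$ itself. The case $k=2$ therefore follows from Lemma 6.

For $k=3$, scale so that $\mathsf C_n(\mathcal N)=12$.

- If $x_1<2$, apply Lemma 7.
- If $x_1\ge2$, apply Lemma 1 with $\mathcal H=\{1\}$. The residual load has value $F\le10$, and by Lemma 6 two further relays lose at most $F/2\le5$.

In both cases $\mathsf C_3(\mathcal N)\ge7$.

For $k=4$, scale so that $\mathsf C_n(\mathcal N)=3$.

- If $x_1+x_2\ge1$, apply Lemma 1 with $\mathcal H=\{1,2\}$. The residual load has value $F\le2$, and by Lemma 6 two further relays lose at most $1$.
- If $x_1+x_2<1$ and $x_1\ge3/5$, take $\mathcal H=\{1\}$. Then $F=3-x_1\le12/5$, and every remaining relay has load less than $1-x_1=F-2\le F/6$. By Lemma 7, three further relays lose at most $5F/12\le1$.
- Otherwise, apply Lemma 8.

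In each case $\mathsf C_4(\mathcal N)\ge2$. This completes the proof of Theorem 2. $\square$
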